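\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\ptl}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\uc}{u_{\rm c}}
\newcommand{\tS}{\widetilde S}

\title{A short proof of the finite basis property\\
of analytically continued wave fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of the 2D Helmholtz equation on a finite branched covering of the
plane (a Sommerfeld surface) can be continued to complex values of both
coordinates. Assier and Shanin showed that the branches of the continuation,
which may be infinite in number, are integer combinations of finitely many
functions. A short self-contained proof of this theorem, including the
existence of the continuation, is given here. The Hankel kernel is replaced by
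the classical Riemann function, which is entire, so that the continuation is
obtained by integrating a closed 1-form along a path. The resulting basis has
$M+\sum_s(p_s-1)$ elements, where $M$ is the number of sheets and the $p_s$ are
the orders of the branch points. The monodromy matrices of the strip problem
are recovered as an illustration.
\end{abstract}

\section{Introduction}

Since Sommerfeld's work on the half-line \cite{Sommerfeld}, a number of 2D
diffraction problems have been treated by reflecting the field across the
scatterer. The outcome is a solution $u$ of the Helmholtz equation on a
branched surface $S$. Assier and Shanin \cite{AS} studied the continuation
$\uc$ of such a field to $\CC^2\setminus T$, where $T$ consists of the complex
characteristics through the branch points. Their main result
\cite[Theorem~5.5]{AS} is the \emph{finite basis property}: near any point of
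$\CC^2\setminus T$, every branch of $\uc$ is an integer combination of $Q$
fixed analytical solutions of the equation, with $Q$ determined by the topology
of~$S$.

The proof in \cite{AS} starts from Green's third identity, in the tradition of
\cite{Garabedian1960}; the same method has recently been used on the sphere
\cite{KSA}. For a complex observation point, the Hankel kernel has two
logarithmic singularities in the real plane. The integration contour has to be
pushed ahead of them as they move, and the existence of such a deformation is
stated without a formal proof \cite[Theorem~4.2]{AS}. One must then rule out
branching about the real plane, and follow the double-eight contours created by
each bypass across the sheets of both the field and the kernel.

Our aim is to prove the theorem without any of these steps. We use the kernel
$J_0$, which has no singularities. A branch of $\uc$ is then specified by a
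path on $S$, and analytical continuation merely moves the two ends of this
path. Over a given point of $\CC^2\setminus T$, each end has finitely many
possible positions. Two paths with the same ends differ by a cycle, and the
homology of $S$ is finitely generated. This gives the theorem, together with a
formula for~$Q$.

The analytical tool is classical. Formula (\ref{eq:main}) below is a form of
Riemann's solution of the Cauchy problem \cite[Chapter~4]{Garabedian1964}, with
the real plane carrying the data. The use of the Riemann function to continue
solutions of elliptic equations was developed by Vekua \cite{Vekua}, who
treated both simply and multiply connected plane domains, and by Lewy
\cite{Lewy}; see also \cite{Henrici} and \cite[Section~2]{Savina}. The two real
points associated with a complex point are those used in \cite{AS}. The
contribution of this note is the observation that Riemann's formula, written on
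a covering of $S$, reduces the finite basis property to the additivity of a
line integral. We verify the formula directly, and no result of the works just
cited is assumed.

Sections~\ref{sec:surface} and~\ref{sec:meaning} fix the setting. The
continuation is constructed in Section~\ref{sec:integral}, and the finite basis
is obtained in Section~\ref{sec:basis}, which completes the proof.
Section~\ref{sec:strip} and Appendix~\ref{app:eight} make the connection with
the monodromy matrices and the double-eight integrals of~\cite{AS}.

\section{Wave fields on a Sommerfeld surface}
\label{sec:surface}

Label the points of the real plane by $t=x_1+ix_2$. Let $S$ be a Sommerfeld
surface with $M$ sheets and projection $\psi$, branched over the points
$P_1,\dots,P_N$, and set
\[
D=\CC\setminus\{P_1,\dots,P_N\},\qquad S^\circ=\psi^{-1}(D).
\]
Thus $\psi:S^\circ\to D$ is an $M$-sheeted covering, and each of the finitely
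many points $s\in S\setminus S^\circ$ is the centre of a disc on which $\psi$
takes the form $\tau\mapsto\psi(s)+\tau^{p_s}$. The integer $p_s\ge1$ is the
\emph{order} of~$s$. Define
\begin{equation}
Q=M+\sum_{s\in S\setminus S^\circ}(p_s-1).
\label{eq:Q}
\end{equation}
We take $S$ to be connected. Otherwise, one treats the components separately
and adds up their values of~$Q$.

A \emph{wave field} on $S$ is a function $u\in C^2(S^\circ)$ that obeys the
Helmholtz equation $\Delta u+k^2u=0$, that is,
\begin{equation}
\ptl_t\ptl_{\bar t}u+\lambda u=0,\qquad \lambda=k^2/4,
\label{eq:helm}
\end{equation}
and, near each $s\in S\setminus S^\circ$, the Meixner condition
\begin{equation}
\iint\left(|u|^2+|\nabla u|^2\right)dx_1\,dx_2<\infty .
\label{eq:meixner}
\end{equation}
The wavenumber $k$ may be any complex number, and nothing is required at
infinity. In particular, the solutions of all the diffraction problems of
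\cite{AS} are wave fields.

\section{The analytical continuation and its branches}
\label{sec:meaning}

With a point $A=(x_1,x_2)\in\CC^2$ associate the two points of the real plane
\[
z=x_1+ix_2,\qquad w=\overline{x_1-ix_2}.
\]
They are denoted by $A_1$ and $A_2$ in \cite{AS}. The map $A\mapsto(z,w)$ is a
real-linear bijection, and $A$ is real exactly when $z=w$. The set $T$ is the
union of the characteristics
\[
L_1^{(j)}=\{z=P_j\},\qquad L_2^{(j)}=\{w=P_j\},\qquad j=1,\dots,N,
\]
so $\CC^2\setminus T$ is identified with $D\times D$. Since $z$ and $\bar w$
are complex-linear coordinates on $\CC^2$, a $C^1$ function $f$ is analytical
in $A$ if and only if
\begin{equation}
\ptl_{\bar z}f=0\quad\text{and}\quad\ptl_wf=0 .
\label{eq:CR}
\end{equation}
For such a function, the complex Helmholtz equation is
\begin{equation}
(\ptl_{x_1}^2+\ptl_{x_2}^2+k^2)f\equiv4\,(\ptl_z\ptl_{\bar w}+\lambda)f=0 .
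\label{eq:chelm}
\end{equation}

Let $\tS$ be the universal covering of $S^\circ$, and hence also of $D$. We
regard $u$ as a function on $\tS$, with $t$ as a local coordinate. The product
$\tS\times\tS$ is the universal covering of $\CC^2\setminus T$. Its points over
$A$ are the pairs $(a,b)$ with $a$ over $z$ and $b$ over~$w$.

We seek an analytical function $\uc$ on $\tS\times\tS$ such that
\begin{equation}
\uc(a,a)=u(a),\qquad a\in\tS .
\label{eq:diag}
\end{equation}
Such a function continues the field from any sheet of $S$ along any path in
$\CC^2\setminus T$: one lifts the path and evaluates $\uc$ on the lift. Its
\emph{branches} over a simply connected domain $U\subset\CC^2\setminus T$ are
the functions $A\mapsto\uc(a(A),b(A))$, where $a,b:U\to\tS$ are continuous
lifts of $z,w:U\to D$.

An analytical function on $\tS\times\tS$ that vanishes on the diagonal $a=b$ is
identically zero. Indeed, the diagonal is locally the real plane, so all the
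derivatives in $x_1,x_2$ vanish there, and $\tS\times\tS$ is connected. In
particular, there is at most one~$\uc$.

\section{Integral representation with an entire kernel}
\label{sec:integral}

The Riemann function of the Helmholtz equation is
\begin{equation}
R(t;A)=J_0\Big(k\sqrt{(t-z)(\bar t-\bar w)}\Big)
=\sum_{n=0}^\infty\frac{(-\lambda)^n}{(n!)^2}\,(t-z)^n(\bar t-\bar w)^n .
\label{eq:R}
\end{equation}
The series shows that $R$ is an entire solution of (\ref{eq:chelm}) in $A$, and
that
\begin{equation}
\ptl_t\ptl_{\bar t}R+\lambda R=0,\qquad
\ptl_{\bar t}R\,\big|_{t=z}=0,\qquad R\,\big|_{t=w}=1 .
\label{eq:Rprop}
\end{equation}
For each $A\in\CC^2$, consider the following 1-form on $S^\circ$, and its lift
to $\tS$:
\begin{equation}
\omega_A=R\,\ptl_tu\;dt+u\,\ptl_{\bar t}R\;d\bar t .
\label{eq:omega}
\end{equation}
It is closed, because (\ref{eq:helm}) and (\ref{eq:Rprop}) give
\[
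d\omega_A=\left(u\,\ptl_t\ptl_{\bar t}R-R\,\ptl_t\ptl_{\bar t}u\right)
dt\wedge d\bar t=0 .
\]
Since $\tS$ is simply connected, the integral of $\omega_A$ between two points
of $\tS$ does not depend on the path.

\begin{theorem}
\label{th:cont}
The analytical continuation of $u$ exists, obeys (\ref{eq:chelm}), and is given
by
\begin{equation}
\uc(a,b)=u(b)+\int_b^a\omega_A ,
\label{eq:main}
\end{equation}
where $A$ is the point of $\CC^2\setminus T$ lying under $(a,b)$.
\end{theorem}

\begin{proof}
Define $\uc$ by (\ref{eq:main}). It clearly obeys (\ref{eq:diag}). If $a$, $b$
and $A$ are regarded as independent, the integral is a $C^1$ function of the
three of them, and is analytical in $A$. By the chain rule, only the motion of
its end points contributes to the derivatives in (\ref{eq:CR}). Hence, by
(\ref{eq:Rprop}),
\[
\ptl_{\bar z}\uc=u(a)\,\ptl_{\bar t}R\,\big|_{t=z}=0,\qquad
\ptl_w\uc=\ptl_tu(b)-\ptl_tu(b)\,R\,\big|_{t=w}=0 .
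\]
So $\uc$ is analytical. The analytical function
$(\ptl_{x_1}^2+\ptl_{x_2}^2+k^2)\uc$ vanishes on the diagonal by
(\ref{eq:helm}) and (\ref{eq:diag}), and therefore vanishes everywhere.
\end{proof}

The path in (\ref{eq:main}) is free to pass over $z$ and $w$, and these two
points are free to coincide. This is why no contour has to be deformed, and why
the real plane needs no separate treatment.

\section{Branching of the continuation and the finite basis}
\label{sec:basis}

Let $a,a'\in\tS$ lie over $z$, and let $b,b'\in\tS$ lie over $w$. Formula
(\ref{eq:main}) gives
\begin{align}
\uc(a',b)-\uc(a,b)&=\int_a^{a'}\omega_A ,
\label{eq:jumpa}\\
\uc(a,b')-\uc(a,b)&=u(b')-u(b)-\int_b^{b'}\omega_A .
\label{eq:jumpb}
\end{align}
For a closed contour $\gamma$ on $S^\circ$, define the \emph{period}
\[
\Pi_\gamma(A)=\int_\gamma\omega_A .
\]
Like $R$, it is an entire solution of (\ref{eq:chelm}). Since $\omega_A$ is
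closed, $\Pi_\gamma$ depends only on the homology class of $\gamma$ in
$S^\circ$, and does so additively.

\begin{theorem}
\label{th:periods}
Let $\beta=Q-2M+1$. There are closed contours $\gamma_1,\dots,\gamma_\beta$ on
$S^\circ$ such that every period is an integer combination of
$\Pi_{\gamma_1},\dots,\Pi_{\gamma_\beta}$.
\end{theorem}

\begin{proof}
Fix $A$ and $s\in S\setminus S^\circ$. Let $C_\rho$ be the small loop about $s$
that covers the circle $|t-\psi(s)|=\rho$ exactly $p_s$ times. Its period $\Pi$
does not depend on $\rho$. As $R$ and $\ptl_{\bar t}R$ are bounded near
$\psi(s)$, we have $|\Pi|\le K\int_{C_\rho}h\,dl$, where
$h^2=|u|^2+|\nabla u|^2$ and $K$ is independent of $\rho$. Integrate over
$0<\rho<\epsilon$ and apply the Cauchy--Schwarz inequality:
\[
|\Pi|\le\frac K\epsilon\iint_{\rho<\epsilon}h\,dx_1dx_2
\le K\Big(\pi p_s\iint_{\rho<\epsilon}h^2\,dx_1dx_2\Big)^{1/2}.
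\]
Letting $\epsilon\to0$ and using (\ref{eq:meixner}), we get $\Pi=0$. A cycle on
$S^\circ$ that bounds in $S$ is homologous in $S^\circ$ to an integer
combination of such small loops. Hence $\Pi_\gamma$ depends only on the class
of $\gamma$ in $H_1(S;\mathbb Z)$.

The orders of the points over each $P_j$ add up to $M$, so $S\setminus S^\circ$
has $MN-\sum_s(p_s-1)$ points. The Euler characteristic of $S^\circ$ is
$M(1-N)$, and thus $\chi(S)=M-\sum_s(p_s-1)=2M-Q$. Since $S$ is a connected
non-compact surface, $H_1(S;\mathbb Z)$ is free of rank $1-\chi(S)=\beta$. Take
for $\gamma_1,\dots,\gamma_\beta$ a basis of this group, drawn so as to avoid
the finite set $S\setminus S^\circ$.
\end{proof}

We can now prove the theorem of Assier and Shanin, with an explicit value
of~$Q$.

\begin{theorem}[Finite basis property]
\label{th:basis}
Let $u$ be a wave field on $S$, let $Q$ be given by (\ref{eq:Q}), and let
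$U\subset\CC^2\setminus T$ be a simply connected domain, such as a small ball
about any given point. There exist analytical solutions $g_1,\dots,g_Q$ of
(\ref{eq:chelm}) in $U$ such that every branch of $\uc$ over $U$ has the form
\[
\sum_{q=1}^Qc_q\,g_q(A),
\]
with integer coefficients $c_q$ that do not depend on $A$.
\end{theorem}

\begin{proof}
The map $z:U\to D$ has exactly $M$ lifts to $S^\circ$. Lift each of them
further to $\tS$, and call the chosen lifts $a_1,\dots,a_M$. Choose lifts
$b_1,\dots,b_M$ of $w$ in the same way, and put
$u_{mn}(A)=\uc(a_m(A),b_n(A))$. The right-hand side of (\ref{eq:jumpa}) does not
depend on which point $b$ over $w$ is used, so
\[
u_{mn}-u_{1n}=u_{m1}-u_{11}.
\]

Now take any branch $\uc(a,b)$. For some $m$, the lifts $a$ and $a_m$ have the
same projection to $S^\circ$, so a path from $a_m(A)$ to $a(A)$ projects to a
closed contour $\gamma$ on $S^\circ$. As $A$ moves in $U$, this contour deforms
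continuously, and its homology class stays the same. Similarly, for some $n$, a
path from $b_n(A)$ to $b(A)$ projects to a closed contour $\gamma'$ of constant
class, and $u(b)=u(b_n)$. By (\ref{eq:jumpa}) and (\ref{eq:jumpb}),
\begin{equation}
\uc(a,b)=u_{mn}+\Pi_\gamma-\Pi_{\gamma'}
=u_{m1}+u_{1n}-u_{11}+\Pi_\gamma-\Pi_{\gamma'} .
\label{eq:branch}
\end{equation}
By Theorem~\ref{th:periods}, this is an integer combination of the
$2M-1+\beta=Q$ functions
\begin{equation}
u_{11},\qquad u_{21},\dots,u_{M1},\qquad u_{12},\dots,u_{1M},\qquad
\Pi_{\gamma_1},\dots,\Pi_{\gamma_\beta},
\label{eq:list}
\end{equation}
all of which are analytical solutions of (\ref{eq:chelm}) in $U$.
\end{proof}

As in \cite{AS}, a basis here means a finite generating set. For a particular
field, such as one that is the same on all sheets, the functions
(\ref{eq:list}) can be linearly dependent. Note also that the Meixner condition
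served only to lower the count. Without it, one uses $H_1(S^\circ;\mathbb Z)$,
of rank $1+M(N-1)$, and the same proof gives $M(N+1)$ functions.

\section{Bypass relations and the strip problem}
\label{sec:strip}

Fix $A\in\CC^2\setminus T$. Let $\sigma_{1,j}$ be a loop based at $A$ on which
$w$ is constant, while $z$ approaches $P_j$, goes once round it anticlockwise
and retraces its way. Define $\sigma_{2,j}$ by exchanging the roles of $z$ and
$w$. For a branch $f$ near $A$, write $f^\sigma$ for its continuation along
$\sigma$. Two relations hold on any Sommerfeld surface (compare
\cite[Theorems~5.2 and~6.2]{AS}).

\begin{theorem}
\label{th:bypass}
Let $f$ be any branch of $\uc$ near $A$.
\begin{itemize}
\item[a)] If $p$ is a common multiple of the orders of the points over $P_j$,
then $p$ bypasses along $\sigma_{\ell,j}$ restore $f$, for $\ell=1,2$.
\item[b)] The loops $\sigma=\sigma_{1,j}$ and $\sigma'=\sigma_{2,j'}$ obey the
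additive crossing relation
$f^{\sigma\sigma'}=f^{\sigma'\sigma}=f^\sigma+f^{\sigma'}-f$.
\end{itemize}
\end{theorem}

\begin{proof}
In a), the moving end point describes a closed contour on $S^\circ$, homologous
to a multiple of some $C_\rho$. Its period is zero, and (\ref{eq:jumpa}) or
(\ref{eq:jumpb}) applies. In b), $\sigma$ moves only $a$ and $\sigma'$ moves
only $b$, and the difference (\ref{eq:jumpa}) is the same for all $b$ over~$w$.
\end{proof}

For the strip, $M=N=2$ and both branch points have order 2, so (\ref{eq:Q})
gives $Q=4$, as found in \cite{AS}. Take $A$ real, and use the same plane loop
for $\sigma_{1,j}$ and $\sigma_{2,j}$. Let $f$ be the branch given by
(\ref{eq:diag}) on the physical sheet, and put
$\delta_{\ell,j}=f-f^{\sigma_{\ell,j}}$.

Lift the two plane loops to $S^\circ$, starting on the physical sheet. Both
lifts end on the other sheet, so the first followed by the reverse of the
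second is a closed contour $\gamma$. By (\ref{eq:jumpa}) and (\ref{eq:jumpb}),
\begin{equation}
\delta_{1,2}-\delta_{1,1}=\Pi_\gamma=\delta_{2,1}-\delta_{2,2}.
\label{eq:strip}
\end{equation}
The bypass $\sigma_{\ell,j}$ changes the sign of $\delta_{\ell,j}$ by
Theorem~\ref{th:bypass}a, and leaves the entire function $\Pi_\gamma$
unchanged. By Theorem~\ref{th:bypass}b, it does not affect $\delta_{\ell',j'}$
for $\ell'\ne\ell$. Its action is therefore
\[
f\to f-\delta_{\ell,j},\qquad
\delta_{\ell,j'}\to\delta_{\ell,j'}-2\delta_{\ell,j},\qquad
\delta_{\ell',j'}\to\delta_{\ell',j'}\quad(\ell'\ne\ell).
\]
Eliminating $\delta_{2,2}$ by (\ref{eq:strip}), we find that the vector
${\rm W}=(f,\delta_{1,1},\delta_{1,2},\delta_{2,1})^T$ is transformed into
${\rm M}_{\ell,j}{\rm W}$, where
\begin{align*}
{\rm M}_{1,1}&=\begin{pmatrix}1&-1&0&0\\0&-1&0&0\\0&-2&1&0\\0&0&0&1\end{pmatrix},&
{\rm M}_{1,2}&=\begin{pmatrix}1&0&-1&0\\0&1&-2&0\\0&0&-1&0\\0&0&0&1\end{pmatrix},\\
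{\rm M}_{2,1}&=\begin{pmatrix}1&0&0&-1\\0&1&0&0\\0&0&1&0\\0&0&0&-1\end{pmatrix},&
{\rm M}_{2,2}&=\begin{pmatrix}1&-1&1&-1\\0&1&0&0\\0&0&1&0\\0&-2&2&-1\end{pmatrix}.
\end{align*}
These are the matrices stated in \cite[Theorem~6.1]{AS}.

\section{Conclusion}

The finite basis property follows from Riemann's formula (\ref{eq:main}) by
splitting the path of integration. The two end points account for $2M-1$ basis
functions, and the cycles of $S$ account for the remaining $1-\chi(S)$, which
are entire. In particular, by (\ref{eq:branch}), the continuation has at most
$M^2$ branches up to the addition of entire solutions of the Helmholtz
equation.

\appendix

\section{Link with the double-eight contours}
\label{app:eight}

This appendix is not used above. It shows that the basis can also be written in
terms of the Green's integrals of \cite{AS}. Let $k\ne0$ and $z\ne w$. The
Riemann function is the coefficient of the logarithm in the Hankel kernel:
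\[
G=-\frac i4H_0^{(1)}\Big(k\sqrt{(t-z)(\bar t-\bar w)}\Big)
=\frac{R}{4\pi}\log\big[(t-z)(\bar t-\bar w)\big]+E,
\]
where $E$ is an entire function of $(t-z)(\bar t-\bar w)$. An anticlockwise
turn of $t$ about $z$ therefore adds $iR/2$ to $G$, and one about $w$ adds
$-iR/2$. Let $\omega[G]$ be the closed form (\ref{eq:omega}) with $G$ in place
of $R$. With the normal pointing to the right of the contour,
\begin{equation}
(u\,\ptl_nG-G\,\ptl_nu)\,dl=2i\,\omega[G]-i\,d(uG).
\label{eq:green}
\end{equation}

Join two points $a,a'$ over $z$ by a path $\alpha$ whose projection otherwise
avoids $z$ and $w$. Form a closed contour $\Gamma$ that follows $\alpha$, turns
anticlockwise about $a'$, returns along $\alpha$, and turns clockwise about
$a$. If $\alpha$ lifts the plane loop of $\sigma_{1,j}$, then $\Gamma$ is a
double-eight contour based on $z$ and~$P_j$.

Both $u$ and $G$ return to their initial values along $\Gamma$, so the exact
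term in (\ref{eq:green}) contributes nothing. The coefficients of $\omega[G]$
are at most logarithmic at $z$, so the two turns can be shrunk to points. The
kernels on the two passes along $\alpha$ differ by $iR/2$. Hence
\[
\int_\Gamma(u\,\ptl_nG-G\,\ptl_nu)\,dl
=2i\Big(-\frac i2\Big)\int_\alpha\omega_A=\uc(a',b)-\uc(a,b).
\]
For a path joining $b$ to $b'$ over $w$, use instead the form
$\omega[G]-d(uG)=-u\,\ptl_tG\,dt-G\,\ptl_{\bar t}u\,d\bar t$, which is at most
logarithmic at $w$. The same computation gives
\[
\int_b^{b'}\big(d(uR)-\omega_A\big)=\uc(a,b')-\uc(a,b).
\]

Thus the $Q-1$ functions $u_{m1}-u_{11}$, $u_{1n}-u_{11}$ ($m,n\ge2$) and
$\Pi_{\gamma_1},\dots,\Pi_{\gamma_\beta}$ are Green's integrals of this kind.
Splitting the paths into lifts of elementary loops writes each of them as a sum
of double-eight integrals. Finally, near a real point one can choose $u_{11}$
to be the local continuation of $u$. By the uniqueness noted in
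Section~\ref{sec:meaning}, it is then Green's integral over a circle enclosing
$z$ and~$w$.

\end{document}
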